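\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\srC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}

\title[Reachable sets and distance functions]
{Large time average of reachable sets through distance functions, and
homogenization of moving interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

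\begin{document}

\begin{abstract}
We consider fronts whose normal velocity is positive, periodic in space and
stationary ergodic in time. Jing, Souganidis and Tran showed that the rescaled
reachable sets converge almost surely to a deterministic convex set, and that
the level set equation homogenizes. We give a short proof of both results.
The distance from a point to the reachable set is subadditive up to a constant,
so the scalar theorem of Kingman applies to it. This gives the limit of the
sets directly, with no passage through their convex hulls.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the effective motion of a front driven by an oscillating
normal velocity. In level set form, the question is to find the limit, as
$\ep\to0$, of the solution $u^\ep=u^\ep(x,t,\om)$ of
\begin{equation}\label{PDE}
\begin{cases}
u^\ep_t+a\left(\frac x\ep,\frac t\ep,\om\right)|Du^\ep|=0
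   &\text{in }\R^n\times(0,\infty),\\
u^\ep=u_0 &\text{on }\R^n\times\{0\}.
\end{cases}
\end{equation}
The datum $u_0$ is uniformly continuous. The velocity $a$ lies between two
positive constants, and is periodic in $x$ and stationary ergodic in $t$.

Behind \eqref{PDE} is a control problem. A path $\gam$ is admissible if
$|\gam'(r)|\le a(\gam(r),r,\om)$, and the reachable set $\cR_t(x)(\om)$ consists
of the positions at time $t$ of the admissible paths that leave $x$ at time
$0$. Jing, Souganidis and Tran \cite{JST} proved that $t^{-1}\cR_t(x)(\om)$
converges almost surely to a deterministic compact convex set $D$. They deduced
that \eqref{PDE} homogenizes, the effective Hamiltonian being the support
function of $D$. Our purpose is to give a much shorter proof of these two
theorems, under the same hypotheses.

For $n=1$ the endpoints of $D$ are rotation numbers, which are due to Poincar\'e
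in the periodic case and were studied by Li and Lu \cite{LL} in the random one.
The homogenization of Hamilton--Jacobi equations began with Lions, Papanicolaou
and Varadhan \cite{LPV}. Convex Hamiltonians in random media were treated by
Souganidis \cite{S} and by Rezakhanlou and Tarver \cite{RT}, and Schwab
\cite{Sch} allowed oscillations in time when the growth is superlinear. For
linear growth and coefficients periodic in both space and time, see Barles
\cite{B} and Cardaliaguet, Nolen and Souganidis \cite{CNS}. Burago, Ivanov and
Novikov \cite{BIN} and Zhang and Zlato\v s \cite{ZZ} homogenized G-equations in
media that are random in both variables. They assume finite range dependence or
mixing in time, so their results do not contain those of \cite{JST}, of which we
know no other proof.

We recall the difficulty and how it is handled in \cite{JST}. When $a$ depends
on time, the cost of joining two space-time points is either $0$ or $+\infty$,
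and the ergodic theorem cannot be applied to it. The authors of \cite{JST} work
with the sets themselves. By \emph{cutting} a path in two they obtain, in effect,
\[
\cR_{m+k}(0)(\om)\subset\cR_m(0)(\om)+\cR_k(0)(\tau_m\om)+\ol B_C,
\]
where $\tau_m$ shifts the medium by $m$ units of time. The set-valued ergodic
theorem \cite{Schurger,HH} then gives the limit of the convex hulls only. Most
of the work goes into removing the hulls. This takes the theorems of
Straszewicz and Carath\'eodory, an Egorov argument for shifted media, and the
assembly of a long path from pieces aimed at extreme points of $D$.

We use the opposite inclusion, which comes from \emph{gluing} two paths:
\begin{equation}\label{glue}
\cR_m(0)(\om)+\cR_k(0)(\tau_m\om)\subset\cR_{m+k}(0)(\om)+\ol B_C.
\end{equation}
It implies that, for every velocity $v\in\R^n$, the real random variables
\[
d\big(mv,\cR_m(0)(\om)\big)+C,\qquad m\ge1,
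\]
form a subadditive sequence. Thus we replace the infinite cost of missing a
target by the distance by which it is missed. A compact set, convex or not, is
determined by its distance function, and so Kingman's theorem gives the
convergence of $m^{-1}\cR_m(0)$ at once. Convexity plays no role in the
convergence, and follows afterwards in two lines.

The ingredients have a history. Joining lattice translates of paths by short
segments is a device of \cite{JST}, and is familiar from periodic metrics
\cite{Burago}. The resulting estimate, Lemma \ref{lem:move}, is a pathwise
counterpart of the oscillation bound in \cite{B}. In deterministic averaging,
Gaitsgory \cite{Ga} and Grammel \cite{Gr} derive a convex limit set from this
kind of insensitivity to the initial point. Testing the convergence of sets by
distance functions goes back to Wijsman \cite{W}; for related ergodic theorems
see Choirat, Hess and Seri \cite{CHS}. Our contribution is to apply Kingman's
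theorem to the distance to the reachable set, which makes the steps listed above
unnecessary. No result of \cite{JST} is used.

Section \ref{sec:prelim} contains the hypotheses, the classical facts that we
need and the statements. The core of the argument is Section \ref{sec:origin},
and the main theorems are deduced in Section \ref{sec:proofs}. Section
\ref{sec:appl}, which is not needed for them, recovers the two further
applications given in \cite{JST}.

\subsection*{Notations}
We write $Y:=[0,1]^n$, $\ol B_r$ for the closed ball of radius $r$ about the
origin, and $[t]$ for the integer part of $t$. The family of nonempty compact
subsets of $\R^n$ is $\srC$, and sums and multiples of sets are taken pointwise.
For $A,A'\in\srC$ we set $d(q,A):=\min_{y\in A}|q-y|$, which is $1$-Lipschitz in
$q$. The Hausdorff metric is
\[
\rho(A,A'):=\max\Big\{\max_{y\in A}d(y,A'),\ \max_{y\in A'}d(y,A)\Big\}
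=\sup_{q\in\R^n}|d(q,A)-d(q,A')|.
\]
The displacement of a path $\gam:[s,t]\to\R^n$ is
$\Delta\gam:=\gam(t)-\gam(s)$.

\section{Assumptions, preliminaries and main results}\label{sec:prelim}

\subsection*{The setting and assumptions}
Let $(\tau_k)_{k\in\Z}$ be a group of measure preserving maps of a probability
space $(\Om,\cF,\bP)$. It is assumed ergodic: an event invariant under every
$\tau_k$ has probability $0$ or $1$. As in \cite{JST}, we denote by (A) the
following three conditions on $a:\R^n\times\R\times\Om\to\R$.
\begin{enumerate}
\item[(A0)] $a$ is $\cB(\R^{n+1})\times\cF$-measurable.
\item[(A1)] $a(x+z,t,\tau_k\om)=a(x,t+k,\om)$ for all $(x,t,\om)$, $z\in\Z^n$
and $k\in\Z$.
\item[(A2)] Each $a(\cdot,\cdot,\om)$ is Lipschitz continuous, and
$\al\le a\le\beta$ for some constants $\al,\beta>0$.
\end{enumerate}

\subsection*{The admissible paths and reachable sets}
For $s\le t$, let $\cA_{s,t}(\om)$ be the set of Lipschitz paths
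$\gam:[s,t]\to\R^n$ such that $|\gam'(r)|\le a(\gam(r),r,\om)$ for a.e.\ $r$.
The forward and backward reachable sets are
\begin{align*}
\cR_t(x)(\om)&:=\{\gam(t):\gam\in\cA_{0,t}(\om),\ \gam(0)=x\},\\
\cR^-_t(x)(\om)&:=\{\gam(0):\gam\in\cA_{0,t}(\om),\ \gam(t)=x\}.
\end{align*}
We drop $\om$ when it is fixed. Three properties can be read off from (A).
\begin{enumerate}
\item[(P1)] Paths of speed at most $\al$ are admissible, and admissible paths
have speed at most $\beta$.
\item[(P2)] Admissibility is preserved by restriction, by concatenation, and by
adding a vector of $\Z^n$.
\item[(P3)] For $k\in\Z$, $\gam\in\cA_{0,t}(\tau_k\om)$ if and only if
$\gam(\cdot-k)\in\cA_{k,k+t}(\om)$.
\end{enumerate}
Since an admissible path may be cut short or continued by a constant, we have,
for $s,t\ge0$,
\begin{equation}\label{basic}
\ol B_{\al t}\subset\cR_t(0)\subset\ol B_{\beta t}
\qquad\text{and}\qquad
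\rho(\cR_t(0),\cR_s(0))\le\beta|t-s|.
\end{equation}

The next lemma is routine.

\begin{lem}\label{lem:meas}
Assume {\upshape(A)} and fix $t\ge0$ and $x,q\in\R^n$. The sets $\cR_t(x)(\om)$
and $\cR_t^-(x)(\om)$ belong to $\srC$, and $\om\mapsto d(q,\cR_t(x)(\om))$ is
measurable.
\end{lem}

\begin{proof}
Let $\cV$ be the space of continuous functions $c:\R^{n+1}\to[\al,\beta]$, with
the topology of locally uniform convergence. Suppose that $c_j\to c$ in $\cV$,
that $\gam_j$ is admissible on $[0,t]$ for the velocity $c_j$, and that each
$\gam_j$ starts or ends at $x$. By the Arzel\`a--Ascoli theorem, a subsequence
of $(\gam_j)$ converges uniformly. The limit is admissible for $c$, because the
inequalities
\begin{equation}\label{closed}
|\gam_j(r_2)-\gam_j(r_1)|\le\int_{r_1}^{r_2}c_j(\gam_j(r),r)\,dr,
\qquad 0\le r_1\le r_2\le t,
\end{equation}
pass to the limit. The case $c_j=c$ gives compactness. The general case shows
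that $d(q,\cR_t(x))$ is a lower semicontinuous function of the velocity
$c\in\cV$. Finally, $\om\mapsto a(\cdot,\cdot,\om)\in\cV$ is measurable by (A0),
since point evaluations generate the Borel sets of $\cV$.
\end{proof}

\subsection*{The subadditive ergodic theorem}
We need only the classical scalar form, due to Kingman \cite{K}.

\begin{thm}\label{thm:kingman}
Let $(X_m)_{m\ge1}$ be nonnegative integrable random variables such that
$X_{m+k}\le X_m+X_k\circ\tau_m$ for all $m,k\ge1$. Then $m^{-1}\E X_m$ has a
finite limit, and $m^{-1}X_m$ converges almost surely to the same number.
\end{thm}

\subsection*{Main theorems}
The first statement is \cite[Theorem 2.4]{JST}.

\begin{thm}\label{thm:shape}
Assume {\upshape(A)}. There are a convex set $D\in\srC$ and an event
$\widetilde\Om$ of probability one such that, for every $\om\in\widetilde\Om$,
\[
\lim_{t\to\infty}\ \sup_{x\in Y}\ \rho\left(\frac{\cR_t(x)(\om)}t,D\right)=0.
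\]
\end{thm}

Set $\ol H(p):=\max_{v\in D}p\cdot v$, and let $\ol u$ solve
\begin{equation}\label{PDE-hom}
\begin{cases}
\ol u_t+\ol H(D\ol u)=0&\text{in }\R^n\times(0,\infty),\\
\ol u=u_0&\text{on }\R^n\times\{0\}.
\end{cases}
\end{equation}
By a solution we always mean the unique viscosity solution that is uniformly
continuous on each strip $\R^n\times[0,T]$. It is the value function of the
corresponding control problem; see \cite[Chapter III]{BCD}. For \eqref{PDE} and
\eqref{PDE-hom} this gives the classical formulas
\begin{equation}\label{rep}
u^\ep(x,t,\om)=\min\big\{u_0(y):y\in\ep\cR^-_{t/\ep}(x/\ep)(\om)\big\},
\qquad
\ol u(x,t)=\min\{u_0(y):y\in x-tD\}.
\end{equation}

The second statement contains \cite[Theorem 2.5]{JST}, where the convergence is
locally uniform.

\begin{thm}\label{thm:hom}
Assume {\upshape(A)}, and let $D$ and $\widetilde\Om$ be given by Theorem
\ref{thm:shape}. For every $\om\in\widetilde\Om$, every uniformly continuous
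$u_0$ and every $T>0$, the solution $u^\ep(\cdot,\cdot,\om)$ of \eqref{PDE}
converges to $\ol u$ uniformly on $\R^n\times[0,T]$ as $\ep\to0$.
\end{thm}

\section{Large time average of the reachable set of the origin}
\label{sec:origin}

\subsection*{Some properties of the admissible paths}
Set
\[
\ell:=\sqrt n/\al\qquad\text{and}\qquad C:=2\beta\ell.
\]
Periodicity allows us to move either end of a path anywhere, at a bounded cost
in displacement.

\begin{lem}\label{lem:move}
Assume {\upshape(A)} and fix $\om\in\Om$ and $x\in\R^n$. For every
$\gam\in\cA_{s,t}$ there are $\gam_+,\gam_-\in\cA_{s,t}$ with $\gam_+(s)=x$,
$\gam_-(t)=x$ and $|\Delta\gam_\pm-\Delta\gam|\le C$. Consequently, for $t\ge0$,
\begin{equation}\label{move}
\rho\big(\cR_t(x)-x,\ \cR_t(0)\big)\le C
\qquad\text{and}\qquad
\rho\big(x-\cR^-_t(x),\ \cR_t(0)\big)\le C.
\end{equation}
\end{lem}

\begin{proof}
If $t-s\le\ell$, take $\gam_\pm\equiv x$. Otherwise choose $z\in\Z^n$ with
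$\gam(s+\ell)+z\in x+Y$. Let $\gam_+$ go from $x$ to $\gam(s+\ell)+z$ with
constant velocity during $[s,s+\ell]$, and let it equal $\gam+z$ afterwards. Its
speed on the first piece is at most $\sqrt n/\ell=\al$, so it is admissible by
(P1) and (P2). The velocities of $\gam_+$ and $\gam$ agree outside an interval of
length $\ell$, whence $|\Delta\gam_+-\Delta\gam|\le2\beta\ell$. Symmetrically,
choose $z\in\Z^n$ with $\gam(t-\ell)+z\in x+Y$, and let $\gam_-$ follow $\gam+z$
until time $t-\ell$ and then go straight to $x$.

The sets $\cR_t(0)$, $\cR_t(x)-x$ and $x-\cR_t^-(x)$ consist of the displacements
of the paths in $\cA_{0,t}$ that start at $0$, start at $x$ and end at $x$,
respectively. By the first part, each point of one of them is within $C$ of the
other two.
\end{proof}

We can now prove \eqref{glue}, in the form in which it will be used.

\begin{lem}\label{lem:sub}
Assume {\upshape(A)}. For all integers $m,k\ge1$, all $q,q'\in\R^n$ and all
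$\om\in\Om$,
\[
d\big(q+q',\cR_{m+k}(0)(\om)\big)\le
d\big(q,\cR_m(0)(\om)\big)+d\big(q',\cR_k(0)(\tau_m\om)\big)+C.
\]
\end{lem}

\begin{proof}
Let $y\in\cR_m(0)(\om)$ and $y'\in\cR_k(0)(\tau_m\om)$. By \eqref{move}, there is
$y''\in\cR_k(y)(\tau_m\om)$ with $|y''-y-y'|\le C$. By (P3) and (P2), we may go
from $0$ to $y$ and then on to $y''$, so $y''\in\cR_{m+k}(0)(\om)$. Now
$|q+q'-y''|\le|q-y|+|q'-y'|+C$, and we minimize over $y$ and $y'$.
\end{proof}

\subsection*{The large time average}

\begin{thm}\label{thm:origin}
Assume {\upshape(A)}. There are a convex set $D\in\srC$, with
$\ol B_\al\subset D\subset\ol B_\beta$, and an event $\widetilde\Om$ of
probability one on which $\rho(\cR_t(0),tD)=o(t)$ as $t\to\infty$.
\end{thm}

\begin{proof}
For integers $m\ge1$, set $K_m:=m^{-1}\cR_m(0)$. By \eqref{basic},
$\ol B_\al\subset K_m\subset\ol B_\beta$.

\smallskip
{\itshape Step 1: Convergence of the distance functions.}
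Fix $v\in\R^n$. The random variables
\[
X_m:=d(mv,\cR_m(0))+C=m\,d(v,K_m)+C
\]
lie in $[0,m|v|+C]$, and they satisfy $X_{m+k}\le X_m+X_k\circ\tau_m$ by Lemma
\ref{lem:sub}. Theorem \ref{thm:kingman} shows that $d(v,K_m)$ converges almost
surely to the number
\[
g(v):=\lim_{m\to\infty}\E\,d(v,K_m).
\]
Let $\widetilde\Om$ be the event that this happens for all $v\in\bQ^n$. The
functions $d(\cdot,K_m)$ and $g$ are $1$-Lipschitz, so on $\widetilde\Om$ it
happens for all $v\in\R^n$.

\smallskip
{\itshape Step 2: Convergence of the sets.}
Let $D:=\{v:g(v)=0\}$ and fix $\om\in\widetilde\Om$. Recall that the nonempty
compact subsets of $\ol B_\beta$ form a compact space under $\rho$. If $K$ is the
limit of a subsequence of $(K_m)$, then $d(\cdot,K)=g$ by Step 1, and therefore
$K=D$. Hence $D\in\srC$, $\rho(K_m,D)\to0$ and
$\ol B_\al\subset D\subset\ol B_\beta$. For real $t$ and $m=[t]$, \eqref{basic}
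gives
\[
\rho(\cR_t(0),tD)\le\beta+m\,\rho(K_m,D)+\beta=o(t).
\]

\smallskip
{\itshape Step 3: Convexity.}
Apply Lemma \ref{lem:sub} with $k=m$, $q=mv$ and $q'=mw$. Divide by $m$, take
expectations and let $m\to\infty$. As $\tau_m$ preserves $\bP$, we obtain
\[
2g\Big(\frac{v+w}2\Big)\le g(v)+g(w).
\]
Since $g\ge0$, the closed set $D$ contains the midpoint of any two of its
points, so it is convex.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

We keep the set $D$ and the event $\widetilde\Om$ of Theorem \ref{thm:origin}.

\subsection*{Large time average of the reachable set of any point}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
For $\om\in\widetilde\Om$, the first bound in \eqref{move} gives
\[
\sup_{x\in Y}\rho(\cR_t(x),tD)\le\sqrt n+C+\rho(\cR_t(0),tD)=o(t).\qedhere
\]
\end{proof}

\subsection*{The homogenization of the level set equation}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
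Fix $\om\in\widetilde\Om$ and $\delta>0$. By Theorem \ref{thm:origin} and
\eqref{basic}, there is $M=M(\delta,\om)$ such that
$\rho(\cR_t(0),tD)\le\delta t+M$ for all $t\ge0$. The second bound in
\eqref{move} then yields, for all $x\in\R^n$ and $t\ge0$,
\[
\rho\big(\ep\cR^-_{t/\ep}(x/\ep),\ x-tD\big)
=\ep\,\rho\Big(\frac x\ep-\cR^-_{t/\ep}(x/\ep),\ \frac t\ep D\Big)
\le\delta t+\ep(C+M).
\]
Let $\mu(r):=\sup_{|y-y'|\le r}|u_0(y)-u_0(y')|$. The minima of $u_0$ over two
sets $A,A'\in\srC$ differ by at most $\mu(\rho(A,A'))$. Hence, by \eqref{rep},
\[
\sup_{\R^n\times[0,T]}|u^\ep-\ol u|\le\mu\big(\delta T+\ep(C+M)\big).
\]
Let $\ep\to0$ and then $\delta\to0$.
\end{proof}

\section{Further applications}\label{sec:appl}

The two results below are Theorems 5.1 and 5.2 of \cite{JST}. In both, the
initial data are uniformly continuous.

\subsection*{Fronts with a drift}
Consider, in place of the equation in \eqref{PDE},
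\begin{equation}\label{PDE-drift}
u^\ep_t+a\left(\tfrac x\ep,\tfrac t\ep,\om\right)|Du^\ep|
+b\left(\tfrac x\ep,\tfrac t\ep,\om\right)\cdot Du^\ep=0.
\end{equation}
The assumption on the vector field $b$ is
\begin{enumerate}
\item[(B)] $b$ satisfies (A0) and (A1), each $b(\cdot,\cdot,\om)$ is Lipschitz
continuous, and $|b|\le\al-\eta$ for some constant $\eta>0$.
\end{enumerate}
A path is now admissible if $|\gam'(r)-b(\gam(r),r,\om)|\le a(\gam(r),r,\om)$
for a.e.\ $r$. The solution is again given by \eqref{rep}.

\begin{thm}
Assume {\upshape(A)} and {\upshape(B)}. Theorems \ref{thm:shape} and
\ref{thm:hom} hold for \eqref{PDE-drift} and its reachable sets.
\end{thm}

\begin{proof}
Properties (P1)--(P3) hold with $\eta$ and $\al+\beta$ in place of $\al$ and
$\beta$. Lemma \ref{lem:meas} is proved as before, using pairs $(c_j,b_j)$ and
subtracting $\int_{r_1}^{r_2}b_j(\gam_j(r),r)\,dr$ inside the norm in
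\eqref{closed}. Sections \ref{sec:origin} and \ref{sec:proofs} use no other
property of the admissible paths.
\end{proof}

\subsection*{A non-coercive equation}
Let $U^\ep(x,x_{n+1},t)$ and $\ol U(x,x_{n+1},t)$ solve
\[
U^\ep_t+a\left(\tfrac x\ep,\tfrac{x_{n+1}}\ep,\om\right)|D_xU^\ep|
+U^\ep_{x_{n+1}}=0
\qquad\text{and}\qquad
\ol U_t+\ol H(D_x\ol U)+\ol U_{x_{n+1}}=0
\]
in $\R^{n+1}\times(0,\infty)$, with the same initial datum $U_0$ and with
$\ol H$ as in \eqref{PDE-hom}. Set
\[
S(x,s,t):=\{\Delta\gam:\gam\in\cA_{s,s+t}(\om),\ \gam(s+t)=x\}.
\]
The control formulas say that $U^\ep$ and $\ol U$ are the minima of
$q\mapsto U_0(x-q,x_{n+1}-t)$ over the sets
\begin{equation}\label{twosets}
\ep\,S\Big(\frac x\ep,\frac{x_{n+1}-t}\ep,\frac t\ep\Big)
\qquad\text{and}\qquad tD,
\end{equation}
respectively. The new feature is a starting time of order $1/\ep$. We handle it
by a recurrence argument of the kind used in \cite[Lemma 3.6]{JST}.

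\begin{thm}
Assume {\upshape(A)}. After a null set is removed from $\widetilde\Om$, for every
$\om\in\widetilde\Om$ and every $U_0$ we have $U^\ep\to\ol U$ locally uniformly
in $\R^{n+1}\times[0,\infty)$.
\end{thm}

\begin{proof}
Fix a rational $\delta>0$. By Theorem \ref{thm:origin}, there is $N$ such that
the event
\[
G:=\{\om:\rho(\cR_m(0)(\om),mD)\le\delta m+N\text{ for all integers }m\ge0\}
\]
has positive probability. By Birkhoff's theorem for $\tau_1$ and $\tau_{-1}$,
almost surely the set $J:=\{k\in\Z:\tau_k\om\in G\}$ has a positive density in
each half-line. In that case $d(s,J)=o(|s|)$ as $|s|\to\infty$.

Given $s\in\R$ and $t\ge0$, let $k\in J$ be nearest to $s$ and let $m=[t]$. Take
an admissible path on one of the intervals $[s,s+t]$ and $[k,k+m]$, extend it by
constants, and restrict it to the other. The result is admissible, and the
displacement changes by at most $\beta(2|s-k|+1)$. Lemma \ref{lem:move} and (P3)
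therefore give
\[
\rho\big(S(x,s,t),\ \cR_m(0)(\tau_k\om)\big)\le C+\beta\big(2d(s,J)+1\big).
\]
Since $\tau_k\om\in G$ and $\rho(mD,tD)\le\beta$, there is $M=M(\delta,\om)$
such that
\[
\rho(S(x,s,t),tD)\le\delta(|s|+t)+M\qquad\text{for all }x,\ s\text{ and }t\ge0.
\]
The sets in \eqref{twosets} are thus within $\delta(|x_{n+1}-t|+t)+\ep M$ of each
other. Almost surely this holds for every rational $\delta>0$, and we conclude
as in the proof of Theorem \ref{thm:hom}.
\end{proof}

\end{document}
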